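\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\ttop}{\mathsf{top}}

\title{Lindstr\"om theorems for fragments of first-order logic\\
and the size of the vocabulary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Benthem, ten Cate and V\"a\"an\"anen characterized the $k$-variable
fragments of first-order logic, for $k\geq3$ and binary vocabularies, by
Compactness and invariance for pebble games. They left open the two-variable
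fragment and the full guarded fragment. Later characterizations of these
logics assume the Tarski union property or a \L o\'s theorem.

We show that Compactness and invariance suffice, for all $k$-variable
fragments in all arities and for the guarded fragment, once there are
continuum many relation symbols. For two variables the bound is exact: over
every smaller infinite binary vocabulary there is a proper compact extension
that is invariant for the two-pebble game. In the countable case this
extension has the L\"owenheim-Skolem property without being contained in
first-order logic, which answers another question of the same authors.
\end{abstract}

\section{Introduction}

A Lindstr\"om theorem identifies a logic as the strongest one with a given
list of model-theoretic properties. Lindstr\"om's own result
\cite{Lindstrom} does this for first-order logic ($FO$). Van Benthem, ten
Cate and V\"a\"an\"anen \cite{BCV} carried it over to the $k$-variable
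fragments $FO^k$. Working with countably many unary and binary relation
symbols, they proved:

\begin{trivlist}\item
\textbf{The Lindstr\"om theorems for three or more variables \cite{BCV}.}
\emph{A compact extension of $FO^3$ is contained in $FO$ if it has the
L\"owenheim-Skolem property or is invariant for potential isomorphisms. For
$k\geq3$, a compact extension of $FO^k$ that is invariant for $k$-pebble
potential isomorphisms is no more expressive than $FO^k$.}
\end{trivlist}

The proof describes a back-and-forth system inside the logic, and needs more
variables than the largest arity in the vocabulary. The corresponding
problems for $FO^2$, for the full guarded fragment $GF$, and for modal logic
with the global modality $ML[\forall]$ are left open in \cite{BCV}. That
paper also asks whether $FO^2$ has a compact extension with the
L\"owenheim-Skolem property that is not contained in $FO$.

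Later work reached these logics under stronger hypotheses. Otto and Piro
\cite{OP} characterized $ML[\forall]$ and $GF$ by Compactness, invariance
and the \emph{Tarski union property}, and this is still the form of the
result for $GF$ in Otto's recent survey \cite[Theorem 4.4]{Otto}. H\"artter
and Otto \cite{HO} characterized a large class of logics, including the
$k$-variable fragments, by invariance and \emph{\L o\'s's theorem} on
ultraproducts. The latter implies Compactness and by itself limits a logic to
first-order expressive power. They also report work of Liao that extends the
classical proof to logics able to encode their own games.

Our first result removes the additional hypotheses for these fragments, along
with the restrictions on $k$ and on arities.

\begin{trivlist}\item
\textbf{The Lindstr\"om theorem for large vocabularies
(Theorem~\ref{thm:large}).}
\emph{Suppose there are $\kappa\geq\cont$ relation symbols of each arity.
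For every $k\geq 1$, a compact extension of $FO^k$ that is invariant for
$k$-pebble potential isomorphisms is no more expressive than $FO^k$. The same
holds for $GF$ with guarded bisimulations. It holds for $ML[\forall]$ with
global bisimulations, given $\kappa$ proposition letters and at most
countably many modalities.}
\end{trivlist}

The assumption on $\kappa$ costs nothing if logics are defined, and compact,
over all vocabularies, as is customary in abstract model theory. It does
depart from the countable setting of \cite{BCV}. Our second result, which
takes most of the work, shows that the departure is unavoidable.

\begin{trivlist}\item
\textbf{The counterexample for small vocabularies
(Theorem~\ref{thm:small}).}
\emph{Suppose there are $\kappa$ unary and $\kappa$ binary relation symbols,
where $\aleph_0\leq\kappa<\cont$. Then $FO^2$ has a compact extension that
is invariant for $2$-pebble potential isomorphisms and is not contained in
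$FO$. For $\kappa=\aleph_0$ it has the L\"owenheim-Skolem property.}
\end{trivlist}

This settles both two-variable questions in the setting in which they were
asked: each statement quoted above from \cite{BCV} becomes false with two
variables in place of three. Moreover, over binary vocabularies the
Lindstr\"om theorem for $FO^2$ holds \emph{if and only if}
$\kappa\geq\cont$, and likewise for $GF$. For $\kappa=\aleph_1$ it is
therefore equivalent to the Continuum Hypothesis. All our proofs are in ZFC.

\section{From the continuum upwards}

In this part we follow Otto and Piro \cite{OP} in passing to saturated
models, where logical equivalence yields a back-and-forth system. They obtain
such models as unions of chains, which is the reason for the Tarski union
property. We obtain them from a single application of Compactness.

\subsection{Abstract logics and three fragments}

For $\kappa$ infinite and $2\leq r\leq\omega$, let $\tau^r_\kappa$ consist of
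$\kappa$ relation symbols of each positive finite arity $\leq r$. The
vocabulary of \cite{BCV} is $\tau^2_{\aleph_0}$, and apart from varying it we
keep the definitions of that paper.

An \emph{abstract logic} is a set of sentences with an
isomorphism-invariant truth relation. It must be closed under Boolean
connectives, relativisation to unary predicates, and renamings. The last
condition says that for each sentence $\phi$ and each arity-preserving map
$\rho$ on the vocabulary, some sentence holds in $M$ just when
$\rho(M)\models\phi$, where $\rho(M)$ interprets $R$ by $\rho(R)^M$. A logic
\emph{extends} another if it has an equivalent of each sentence of the other.
It has \emph{Compactness} if every finitely satisfiable set of sentences is
satisfiable, and the \emph{L\"owenheim-Skolem property} if every satisfiable
set has a countable model.

Let $\cK$ be one of the following fragments and $\sim$ the associated
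equivalence of models. In each case $\cK$ is invariant for $\sim$, by
induction on formulas.
\begin{itemize}
\item $FO^k$ over $\tau^r_\kappa$, where $1\leq k\leq r$. Here $A\sim B$ if
there is a \emph{$k$-pebble potential isomorphism}. This is a non-empty family
of partial isomorphisms of size at most $k$, closed under restrictions, whose
members of size less than $k$ have the back-and-forth extension properties.
\item $GF$ over $\tau^r_\kappa$. Quantifiers have the form
$\exists\bar y(G\wedge\psi)$, with $G$ an atom, possibly an equality, that
contains $\bar y$ and all free variables of $\psi$. A set is \emph{guarded}
if its elements occur together in a true atom. Here $A\sim B$ if there is a
\emph{guarded bisimulation}. This is a non-empty family of finite partial
isomorphisms such that, for each member $f$ and guarded $Y\subseteq A$, some
member with domain $Y$ agrees with $f$ where both are defined, and
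symmetrically for $B$.
\item $ML[\forall]$ over $\kappa$ proposition letters and at most countably
many accessibility relations. Models are now pointed Kripke models, and
``sentence'' means formula. Here $A\sim B$ if there is a \emph{global
bisimulation}, that is, one which links the distinguished points and gives
every point of either model a partner.
\end{itemize}
The remaining case $k>r$ for $FO^k$ is the one addressed in \cite{BCV}. For a
finite set $\sigma$ of symbols, $\cK[\sigma]$ is the countable set of
$\cK$-formulas over $\sigma$. In the modal case, ``symbol'' means proposition
letter, and the accessibility relations are always kept.

\subsection{Saturation from Compactness alone}

We begin with a standard argument, cf.\ \cite{Flum,BCV}.

\begin{lem}[Finite occurrence property]\label{lem:occ}
Let $\cL$ be a compact, $\sim$-invariant extension of $\cK$. The truth of
each $\phi\in\cL$ depends on only finitely many symbols.
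\end{lem}

\begin{proof}
Choose injective renamings $\rho_1,\rho_2$ with disjoint ranges, and let
$\phi_1,\phi_2$ be the corresponding renamings of $\phi$. For each symbol $R$
let $\Sigma_R$ say in $\cK$ that $\rho_1(R)$ and $\rho_2(R)$ agree. In $GF$
this takes two guarded inclusions, and in $ML[\forall]$ one global
equivalence. In $FO^k$ we require agreement only on tuples with at most $k$
distinct entries. Every model $M$ of $\bigcup_R\Sigma_R$ has
$\rho_1(M)\sim\rho_2(M)$, and so satisfies $\phi_1\leftrightarrow\phi_2$. By
Compactness, $\bigcup_{R\in\sigma}\Sigma_R\models\phi_1\leftrightarrow\phi_2$
for some finite $\sigma$. Any two models that differ only outside $\sigma$
are $\rho_1(M)$ and $\rho_2(M)$ for a model $M$ of this set.
\end{proof}

The axioms in the next lemma express, within the fragment, the choice of
witnesses made in the classical proof that countably incomplete ultraproducts
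are $\aleph_1$-saturated \cite[Theorem 6.1.1]{CK}.

\begin{lem}[Saturation axioms]\label{lem:sat}
Let $\kappa\geq\cont$ and let $\sigma$ be finite. There is a set $\Sat$ of
$\cK$-sentences with the following properties.
\begin{enumerate}
\item[(1)] Every model is $\sim$-equivalent to one in which any given finite
subset of $\Sat$ can be made true by reinterpreting symbols outside $\sigma$.
\item[(2)] Two models of $\Sat$ that satisfy the same $\cK[\sigma]$-sentences
have $\sim$-equivalent $\sigma$-reducts.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{chain} is a sequence $(\psi_n)_{n<\omega}$ in $\cK[\sigma]$ with
$\psi_{n+1}\models\psi_n$. There are at most $\cont$ chains, so there are
enough new symbols for what follows. Every $\cK[\sigma]$-type is equivalent
to a chain.

\smallskip\noindent\emph{The case of $FO^k$.}
Write $\bar x=x_1\dots x_k$. For each chain and each $l\leq k$, take a new
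$k$-ary symbol $W$ and the axioms
\[
\forall\bar x\,\exists x_l\,W\bar x,\qquad
\forall\bar x\,\big(W\bar x\wedge(\exists x_l\psi_n)\to\psi_n\big)
\quad(n<\omega).
\]
To satisfy the first axiom and those with $n\leq m$, interpret $W$ by
$\bigwedge_{n\leq m}((\exists x_l\psi_n)\to\psi_n)$. A value for $x_l$ is
then found by taking a witness for the largest $n\leq m$ that has one, or
any element if none has. This proves (1).

In a model of these axioms, if a tuple satisfies every $\exists x_l\psi_n$,
then one value of $x_l$ satisfies all the $\psi_n$. Let $A,B$ be as in (2),
and consider the restrictions of the maps $\bar a\mapsto\bar b$ between
$k$-tuples of the same $FO^k[\sigma]$-type. There are such maps, since the
type of any $a\in A$ is realized by some $b\in B$ and we may take constant
tuples. Suppose a restriction of $\bar a\mapsto\bar b$ has size less than
$k$. Some coordinate $l$ is not needed to cover its domain. If we replace
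$a_l$ by any element of $A$, the chain for the resulting type gives a matching
replacement for $b_l$. The back condition is symmetric.

\smallskip\noindent\emph{The case of $GF$.}
Let $G(\bar x,\bar y)$ be a $\sigma$-atom with exactly the displayed
variables, $\bar y$ non-empty. For each such atom and each chain in these
variables, take a new symbol $W$ and the axioms
\[
\forall\bar x\bar y\big(G\to\exists\bar y(G\wedge W\bar x\bar y)\big),\qquad
\forall\bar x\bar y\big(G\to(W\bar x\bar y\wedge\exists\bar y(G\wedge\psi_n)
\to\psi_n)\big).
\]
For (1), interpret $W$ by
$\bigwedge_{n\leq m}(\exists\bar y(G\wedge\psi_n)\to\psi_n)$. For (2),
consider all finite maps that preserve $GF[\sigma]$-formulas. The empty map
is one of them. Given such a map $f$ and a guarded set $Y$ of the
$\sigma$-reduct of $A$, choose a true atom $G(\bar a,\bar c)$ covering $Y$,
where $\bar a$ lists its elements in the domain of $f$ and $\bar c$ the
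others. If $\bar c$ is empty, restrict $f$ to $Y$. Otherwise the axioms for
the type of $\bar a\bar c$ give $\bar d$ such that $f(\bar a)\bar d$ has that
type. Restrict $\bar a\bar c\mapsto f(\bar a)\bar d$ to $Y$. Again the back
condition is symmetric.

\smallskip\noindent\emph{The case of $ML[\forall]$.}
For each chain and each modality $\Diamond$, including the global one, take a
new letter $w$ and the axioms
\[
\forall(\Diamond\top\to\Diamond w),\qquad
\forall\big(\Diamond\psi_n\to\Box(w\to\psi_n)\big).
\]
For (1), pass to the disjoint union of the tree unravelings of the model from
all its points. At each node with $\Diamond$-successors, choose one that
satisfies as many of $\psi_0,\dots,\psi_m$ as possible, and make $w$ true at
just the chosen nodes. The choices do not interfere, since no node has two
parents. For the global modality choose a single point in the whole model.
For (2), the axioms give as before that having the same
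$ML[\forall][\sigma]$-type is a global bisimulation.
\end{proof}

\begin{thm}[Lindstr\"om theorem for large vocabularies]\label{thm:large}
Let $\kappa\geq\cont$, and let $\cK$ be $FO^k$, $GF$ or $ML[\forall]$ as
above. An abstract logic extending $\cK$ is compact and $\sim$-invariant iff
it is no more expressive than $\cK$.
\end{thm}

\begin{proof}
Only the left-to-right direction needs proof. Let $\phi$ be a sentence of the
logic, and take $\sigma$ from Lemma~\ref{lem:occ}. Suppose that a model of
$\phi$ and a model of $\neg\phi$ have the same $\cK[\sigma]$-theory $\Theta$.
By Lemma~\ref{lem:sat}(1), both $\Theta\cup\Sat\cup\{\phi\}$ and
$\Theta\cup\Sat\cup\{\neg\phi\}$ are finitely satisfiable, so they have
models. Make all symbols outside $\sigma$ empty in these two models. They
still disagree on $\phi$, but they are $\sim$-equivalent by
Lemma~\ref{lem:sat}(2), a contradiction.

So the $\cK[\sigma]$-theory of each model $A$ of $\phi$ implies $\phi$. By
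Compactness, a single sentence $\theta_A$ of that theory does. By Compactness
again, $\phi$ is equivalent to a finite disjunction of sentences $\theta_A$.
\end{proof}

The proof never uses relativisation. As in \cite{BCV}, a generalized
preservation theorem follows.

\begin{cor}
Let $\kappa\geq\cont$. In any compact abstract logic extending $\cK$, the
$\sim$-invariant sentences are exactly those equivalent to sentences of $\cK$.
\end{cor}

\begin{proof}
The invariant sentences form a compact extension of $\cK$ that is closed under
Boolean connectives and renamings. The preceding proof applies to it.
\end{proof}

\section{Below the continuum}

Lemma~\ref{lem:sat} spends one relation symbol on each chain. We now show
that for $FO^2$ no proof can manage with fewer symbols. Throughout this
section, $\aleph_0\leq\kappa<\cont$ and $\tau=\tau^2_\kappa$.

\begin{thm}\label{thm:small}
There is an abstract logic $\cL$ over $\tau$, extending $FO^2$, such that
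\begin{enumerate}
\item[(1)] $\cL$ is invariant for $2$-pebble potential isomorphisms, and hence
for potential isomorphisms;
\item[(2)] every finitely satisfiable set of $\cL$-sentences has a model of
size at most $\kappa$;
\item[(3)] $\cL$ is not contained in $FO$.
\end{enumerate}
\end{thm}

We will add one class of structures to $FO^2$. To secure Compactness, we build
in advance a model for every possible limit of structures, and put into the
class those definable parts of it that the limit requires. The difficulty is
to keep these decisions compatible with each other and with invariance. For
this purpose we mark points by sets of reals that the pebble game can see.
Since $\kappa<\cont$, unused reals are always available. Points named by a
theory cannot be marked freely, so the class must also be insensitive to
certain finite changes.

Besides basic model theory we use two published results.

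\begin{fact}\label{fact:fo2}
Every satisfiable $FO^2$-sentence has a finite model \cite{Mortimer}. Every
first-order sentence invariant for $2$-pebble potential isomorphisms is
equivalent to an $FO^2$-sentence (see \cite{ABN,BCV}).
\end{fact}

\subsection{Shift models and templates}

Let $P$ be unary and $H,V$ binary. The letter $S$ always ranges over $H,V$. If
$S(a,b)$, we call $a$ an \emph{$S$-predecessor} of $b$, and $b$ an
\emph{$S$-successor} of $a$.

Let $X$ be the Cantor space of functions $z:\{H,V\}^*\to\{0,1\}$. We call its
elements \emph{labels}. Define $z\cdot S$ by $(z\cdot S)(w)=z(Sw)$. The
\emph{fibre} over $z$ is $\{z'\mid z'\cdot H=z\}$. Membership in it leaves
the values at all words not beginning with $H$ unconstrained. So each fibre
has $\cont$ elements and no isolated points.

\begin{defi}[Shift models]
A \emph{shift model} is a non-empty $\{P,H,V\}$-structure $A$ that admits a map
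$\lambda:A\to X$ such that
\begin{enumerate}
\item[(S1)] every point has an $H$-successor and a $V$-successor;
\item[(S2)] $P(a)$ iff $\lambda(a)(\varepsilon)=1$, and $S(a,b)$ implies
$\lambda(b)=\lambda(a)\cdot S$;
\item[(S3)] for every $a$, the set $\Lambda(a)=\{\lambda(b)\mid H(b,a)\}$ is
dense in the fibre over $\lambda(a)$.
\end{enumerate}
We call $\Lambda(a)$ the \emph{mark} of $a$. It determines $\lambda(a)$.
\end{defi}

The space $X$, with the graphs of the two shifts, is a shift model. Every
shift model is infinite. Define $FO^2$-formulas $\beta_\varepsilon(x)=Px$ and
$\beta_{Sw}(x)=\exists y(Sxy\wedge\beta_w(y))$. In a shift model,
$\lambda(a)(w)=1$ iff $\beta_w(a)$, so $\lambda$ is unique. Shift models are
axiomatized in $FO^2$ by non-emptiness, (S1), and the sentences
\[
\forall xy\big(Sxy\to(\beta_w(y)\leftrightarrow\beta_{Sw}(x))\big),\qquad
\forall x\exists y\big(Hyx\wedge\delta(y)\big).
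\]
Here $\delta$ ranges over conjunctions of formulas $\pm\beta_w$ for distinct
words $w$ not beginning with $H$.

An \emph{automaton} is a set $Q$ of states, possibly infinite, with a subset
$P$ and two maps $q\mapsto q\cdot S$. The label of a state $q$ has value $1$
at $w$ iff $q\cdot w\in P$. A \emph{morphism} $\pi:A\to Q$ is a map such that
$P(a)$ iff $\pi a\in P$, and $S(a,b)$ implies $\pi b=\pi a\cdot S$. Giving
each point $a$ the label of $\pi a$ then satisfies (S2). In particular,
morphisms from shift models preserve labels.

A \emph{congruence} on a shift model $A$ is an equivalence relation $E$ that
respects $P$ and such that $aEa'$, $S(a,b)$ and $S(a',b')$ imply $bEb'$. The
quotient $A/E$ is then an automaton. Kernels of morphisms are congruences,
and so is equality of labels.

\begin{defi}[Templates]
A label is \emph{sharp} in a shift model $B$ if distinct points with that
label have distinct marks. A \emph{template} is a shift model $B$ with a
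morphism $\pi:B\to Q$ such that every mark in $B$ contains infinitely many
sharp labels. A shift model $A$ \emph{fits} this template if there is a
morphism $\pi':A\to Q$ with the following properties.
\begin{enumerate}
\item[(F1)] For all but finitely many $q\in Q$,
\[
\{(S,\Lambda(b),\Lambda(a))\mid S^A(b,a),\ \pi'a=q\}=
\{(S,\Lambda(u),\Lambda(s))\mid S^B(u,s),\ \pi s=q\}.
\]
The states where this fails are called \emph{exceptional}.
\item[(F2)] For each $a\in A$ there is $s\in B$ such that, for all but
finitely many $q\in Q$,
\[
\{\Lambda(u)\mid H^B(u,s),\ \pi u=q\}\subseteq
\{\Lambda(b)\mid H^A(b,a),\ \pi'b=q\}.
\]
\end{enumerate}
\end{defi}

Clearly $B$ fits $(B,\pi)$. Since every point has a predecessor, (F1) implies
that $A$ and $B$ have the same marks over each non-exceptional state. In
particular:
\begin{equation}\label{eq:marks}
\text{for all but finitely many $z$, the points labelled $z$ carry the same
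marks in $A$ as in $B$.}
\end{equation}

A \emph{two-way bisimulation} will mean a bisimulation for $P$, $H$, $V$ and
the converses of $H$ and $V$ that gives every point of either structure a
partner.

\begin{lem}[Invariance]\label{lem:inv}
Fitting a given template is invariant for two-way bisimulations.
\end{lem}

\begin{proof}
Let $A$ fit $(B,\pi)$ via $\pi'$. We first show that $\pi'a$ is determined by
the set $\{\Lambda(b)\mid H(b,a)\}$. Suppose this set is the same for $a$ and
$a_1$. By (F2), $\Lambda(a)$ contains all but finitely many elements of some
mark of $B$. So $a$ has an $H$-predecessor $b$ whose label is sharp in $B$ and
is not the label of an exceptional state. Choose an $H$-predecessor $b_1$ of
$a_1$ with the same mark. By (F1), $B$ has a point with this mark over
$\pi'b$, and one over $\pi'b_1$. By sharpness these are the same point. Hence
$\pi'b=\pi'b_1$, and applying $\cdot H$ gives $\pi'a=\pi'a_1$.

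Now let $Z$ be a two-way bisimulation between $A$ and $A'$. Then $A'$ is a
shift model, and $Z$ preserves labels, marks, and the sets of marks of
$H$-predecessors. So we may define $\pi''a'=\pi'a$ whenever $aZa'$. Each edge
of either structure is matched by an edge of the other with $Z$-related ends.
Thus $\pi''$ is a morphism and gives rise to the same sets in (F1) and (F2)
as $\pi'$.
\end{proof}

An \emph{instance} is a quadruple $i=(D_i(x),P_i(x),H_i(x,y),V_i(x,y))$ of
$FO^2$-formulas over $\tau$. We tacitly conjoin the last three with $D_i$ in
each argument. There are $\kappa$ instances. In a $\tau$-structure $K$, the
instance $i$ defines a possibly empty $\{P,H,V\}$-structure $K_i$ with domain
$D_i^K$. When this is a shift model, we write $\lambda_i$ and $\Lambda_i$ for
its labels and marks.

\begin{defi}[Finite variants]
Let $K_i$ be a shift model with a congruence $E$. We call $K_j$ a \emph{finite
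variant} of $(K_i,E)$ if it satisfies (S1) and the following hold.
\begin{enumerate}
\item[(V1)] There are a morphism $\mu:K_j\to K_i/E$ and a finite set $F$ of
classes such that, for each class $c\notin F$, we have $\mu^{-1}(c)=c$, and
each point of $c$ has the same $S$-predecessors in $K_i$ and $K_j$, for
$S=H,V$.
\item[(V2)] For each $a\in K_j$ there is $a'\in K_i$ such that
$\{b\mid H_i(b,a')\wedge\neg H_j(b,a)\}$ meets only finitely many classes.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:variant}
Suppose $K_i$ fits a template via a morphism $\pi'$ with kernel $E$. Then every
finite variant $K_j$ of $(K_i,E)$ is a shift model that fits the same template.
\end{lem}

\begin{proof}
Identify $K_i/E$ with the image of $\pi'$, so that $\mu$ maps into the
automaton of the template. Label $K_j$ through $\mu$. Then (S2) holds. Also
$K_j$ is non-empty by (V1), as there are infinitely many classes. Put
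\[
F_1=F\cup F\cdot H\cup F\cdot V,\qquad
F_2=F_1\cup F_1\cdot H\cup F_1\cdot V.
\]
Points over states outside $F$ have the same state, label and predecessors in
$K_i$ and $K_j$. Hence points over states outside $F_1$ have the same mark in
both. Hence, for $q\notin F_2$, the set of triples in (F1) is the same for
$K_j$ as for $K_i$. This gives (F1).

Let $a\in K_j$ and take $a'$ from (V2). Outside finitely many states, every
$H_i$-predecessor of $a'$ is an $H_j$-predecessor of $a$ with unchanged state,
label and mark. So the witness in (F2) for $a'$ also serves for $a$. Moreover,
$\Lambda_j(a)$ contains all but finitely many elements of the infinite set
$\Lambda_i(a')$. The two sets therefore lie in the same fibre. As the fibre
has no isolated points, $\Lambda_j(a)$ is dense in it. This gives (S3).
\end{proof}

\subsection{Models with distinguishable points}\label{sec:construction}

We next build models in which a converse of Lemma~\ref{lem:variant} holds.

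\begin{defi}[Seeds]
A \emph{seed} consists of a $\tau$-structure $M$ of size at most $\kappa$, a
set $I$ of instances that define shift models in $M$, and a congruence $E_i$
on $M_i$ for each $i\in I$. We regard it as a structure for the vocabulary
$\tau\cup\{E_i\mid i\in I\}$, and denote it by $M$.
\end{defi}

Fix a seed $M$ and a family $\cZ$ of fewer than $2^\kappa$ subsets of $X$, the
\emph{forbidden marks}. We construct a $\tau$-structure $N=N(M,\cZ)$. Let
$J\supseteq I$ be the set of all instances that define shift models in $M$. If
$J$ is empty, put $N=M$. Assume from now on that it is not, so that $M$ is
infinite.

As in the model constructions for $FO^2$ of Gr\"adel, Kolaitis and Vardi
\cite{GKV}, we assign types to points and to pairs. The elements of $M$ take
the role of their ``kings''. For pairs that are not needed as witnesses we
use coheirs, in the sense of Lascar and Poizat \cite{LP}.

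\paragraph{Free elements and default types.}
Let $\fC$ be a $\kappa^+$-saturated elementary extension of the seed. A
\emph{type} is a complete first-order type over $M$. A $1$-type is
\emph{new} if it is not realized in $M$. For $j\in J$ the structure $\fC_j$
is a shift model, and by saturation each of its marks is a whole fibre. For
$j\in J\setminus I$, let $E_j$ be equality of labels on $\fC_j$. We do not add
this relation to the vocabulary.

An element of $\fC_j$ is \emph{$j$-free} if it is not $E_j$-equivalent to an
element of $M_j$. Both its freeness and its $j$-label depend only on its type.
A label is \emph{old} if it occurs in $M_j$ for some $j\in J$. There are at
most $\kappa$ old labels, and an element whose $j$-label is not old is
$j$-free. Since points of $M_j$ have successors in $M_j$,
\begin{equation}\label{eq:pred}
\text{every $S_j$-predecessor of a $j$-free element is $j$-free.}
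\end{equation}

For new types $p,p'$, choose $b$ realizing $p'$, and then $a$ realizing $p$
such that the type of $a$ over $M\cup\{b\}$ is finitely satisfiable in $M$.
This is possible because $p$ is finitely satisfiable in $M$. Note that
$a\neq b$. The type of $(a,b)$ over $M$ is the \emph{default type} $d(p,p')$.
For every $j\in J$,
\begin{equation}\label{eq:default}
\text{no $S_j$-edge between $a$ and $b$, in either direction, ends in a
$j$-free element.}
\end{equation}
Indeed, if $S_j(a,b)$, then $S_j(m,b)$ for some $m\in M$, so $b$ is not
$j$-free by \eqref{eq:pred}. If $S_j(b,a)$, then $S_j(b,m)$ for some $m\in M$,
so $aE_jm$. When $p$ is new and $p'$ is the type of an element of $M$, we let
$d(p,p')$ be the unique type extending $p(x)\cup p'(y)$.

\paragraph{The shape of $N$.}
Let $T$ be the forest of non-empty finite sequences of ordinals below
$\kappa$. Its \emph{roots} are the sequences of length one. Well-order $T$ by
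length and then lexicographically. Parents precede their children, and there
is no last node. The domain of $N$ is the disjoint union of $M$ and $T$.

Each $m\in M$ keeps its type $p_m$, and each $t\in T$ will receive a new type
$p_t$. Each pair $(u,v)$ will receive a type
$p_{uv}(x,y)\supseteq p_u(x)\cup p_v(y)$ that contains $x=y$ just when $u=v$,
with $p_{vu}$ the converse of $p_{uv}$. There is only one possibility if
$u=v$ or if one of $u,v$ lies in $M$. If $u$ is a child of $t$, we choose
$p_{ut}$, and with it $p_u$, at stage $t$ below. For all other pairs $u>v$ in
$T$ we put $p_{uv}=d(p_u,p_v)$. Points of $N$ inherit membership in $D_j$,
labels and freeness from their types.

\paragraph{The roots.}
Choose the types of the roots as follows.
\begin{enumerate}
\item[(R1)] If $i\in I$ and a formula $\psi(x)$ over $M$ has an $i$-free
solution in $\fC$, then infinitely many roots have an $i$-free type containing
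$\psi$.
\item[(R2)] For each $j\in J$, infinitely many roots are \emph{reserved} for
$j$. They are $j$-free and have pairwise distinct $j$-labels. No root is
reserved for two instances.
\end{enumerate}
This needs at most $\kappa$ roots. Any others receive arbitrary new types.

\paragraph{Stage $t$.}
We treat the nodes $t\in T$ in increasing order. At stage $t$ the types $p_s$
are known for all $s\leq t$. For $j\in J$ and $s\in D_j$ with known type, let
$Y_j(s)$ be the set of $j$-labels of the new types $p$ with
$H_j(x,y)\in d(p,p_s)$. Call $(s,j)$ \emph{large} if $|Y_j(s)|>\kappa$, and
\emph{small} otherwise. If $s\in M_j$ then $(s,j)$ is large, since $Y_j(s)$
contains a whole fibre apart from old labels.

Let $U_t$, the set of \emph{used labels}, consist of
\begin{itemize}
\item the old labels;
\item the $j$-labels, for all $j\in J$, of the roots and of the children of
nodes $s<t$;
\item the elements of $Y_j(s)$, for all small $(s,j)$ with $s<t$.
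\end{itemize}
Then $|U_t|\leq\kappa$, and $U_t$ contains all labels of all nodes $s\leq t$.

Fix $a_t\in\fC$ realizing $p_t$. To \emph{add} an element
$b\in\fC\setminus(M\cup\{a_t\})$ is to take a further child $u$ of $t$ and let
$p_{ut}$ be the type of $(b,a_t)$. We make the following additions.
\begin{enumerate}
\item[(C1)] For each formula $\psi(x,y)$ over $M$, add a solution of
$\psi(x,a_t)$ outside $M\cup\{a_t\}$, if there is one. For each such formula
and each $i\in I$, if there is an $i$-free solution other than $a_t$, add one
infinitely many times.
\item[(C2)] For each $j\in J$ with $t\in D_j$, add $H_j$-predecessors of $a_t$
with $\aleph_0$ different $j$-labels outside $U_t$.
\item[(C3)] For each large $(s,j)$ with $s\in M$ or $s<t$, add an element
whose $j$-label is outside $U_t$ and whose type $p$ has
$H_j(x,y)\in d(p,p_s)$.
\item[(C4)] If $t$ is a root reserved for $j$, add at most $\kappa$ further
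$H_j$-predecessors of $a_t$, in such a way that
\[
\{\lambda_j(u)\mid u\text{ is $t$ or a child of $t$, and }
H_j(x,y)\in p_{ut}\}\notin\cZ.
\]
\end{enumerate}
Step (C2) is possible because a fibre has $\cont>\kappa$ elements, and (C3) by
largeness. In both, the condition on labels keeps the elements outside
$M\cup\{a_t\}$. Before (C4) the displayed set has size at most $\kappa$. We
can enlarge it by any subset of a fixed set of $\kappa$ further labels from
the fibre, chosen outside $U_t$. This gives $2^\kappa>|\cZ|$ different
outcomes, so (C4) is possible too. In all we add at most $\kappa$ children,
and at least one. Any remaining children repeat a type already chosen, which
does not affect (C4).

\medskip

This completes the assignment of types. A formula $\psi(x,y)$ over $M$
\emph{holds at} $(u,v)$ if it belongs to $p_{uv}$, and similarly for formulas
in one variable. Interpret the symbols of $\tau$ in $N$ accordingly. Note
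that $|N|\leq\kappa$.

\begin{lem}[Truth lemma]\label{lem:truth}
An $FO^2$-formula over $\tau$ is true of $(u,v)$ in $N$ iff it holds at
$(u,v)$.
\end{lem}

\begin{proof}
By induction on formulas. Only the quantifier step needs comment. If $\psi$
holds at $(u,v)$, then $\exists x\psi\in p_v(y)$. Conversely, suppose
$\exists x\psi\in p_v(y)$. If $v\in M$, there is a witness in $M$. If $v\in T$,
a solution of $\psi(x,a_v)$ lies in $M$, equals $a_v$, or does neither.
Accordingly $\psi$ holds at $(u,v)$ for some $u\in M$, for $u=v$, or for a
child $u$ supplied by (C1).
\end{proof}

Thus $M$ and $N$ satisfy the same $FO^2$-sentences over $\tau$, and $N_j$ is a
shift model iff $j\in J$. In that case $M_j$ is a substructure of $N_j$, and
the labels of $N_j$ are those inherited from the types.

\begin{lem}[Marks identify free points]\label{lem:sep}
Let $i,j\in J$ and $s\in N_j$.
\begin{enumerate}
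\item[(1)] $\Lambda_j(s)$ contains infinitely many labels that are not old.
\item[(2)] If $t\in N_i$ is $i$-free and $\Lambda_i(t)=\Lambda_j(s)$, then
$s=t$.
\item[(3)] If $s$ is a root reserved for $j$, then $\Lambda_j(s)\notin\cZ$.
\end{enumerate}
\end{lem}

\begin{proof}
A child added for $(s,j)$ in (C3) has the default type with $s$, so it is an
$H_j$-predecessor of $s$. Children added for $(s,j)$ at different stages have
different $j$-labels. This proves (1) for $s\in M$. For $s\in T$ use (C2).

By \eqref{eq:pred} and \eqref{eq:default}, the $H_i$-predecessors of an
$i$-free node $t$ are among $t$, its parent and its children. With (C4) this
gives (3). It also gives $\Lambda_i(t)\subseteq U_{t'}$ for every $t'>t$. To
prove (2), suppose $s\neq t$. There are three cases.
\begin{itemize}
\item $s>t$. By (C2) at stage $s$, we have $\Lambda_j(s)\not\subseteq U_s$,
whereas $\Lambda_i(t)\subseteq U_s$.
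\item $s\in M$, or $s<t$ and $(s,j)$ is large. Take any $t'>t$. By (C3) at
stage $t'$, we have $\Lambda_j(s)\not\subseteq U_{t'}$, whereas
$\Lambda_i(t)\subseteq U_{t'}$.
\item $s<t$ and $(s,j)$ is small. An $H_j$-predecessor of $s$ lies in $M$, or
is a node $\leq s$, or is a child of $s$, or has its label in $Y_j(s)$. So
$\Lambda_j(s)\subseteq U_t$, whereas $\Lambda_i(t)\not\subseteq U_t$ by (C2)
at stage $t$.
\end{itemize}
In each case the two marks differ.
\end{proof}

\subsection{Only finite variants fit}

For $i\in I$ we now turn $N_i$ into a template. For an $i$-free node $u$, let
$\ttop_i(u)$ be the shortest non-empty initial segment $t$ of $u$ such that
all nodes on the path from $t$ to $u$, inclusive, are $i$-free.

The \emph{type of a class} in $\fC_i/E_i$ is the set of formulas $\psi(x)$ over
$M$ that have a solution in the class. As $E_i$ is in the vocabulary of the
seed, this type is determined by the type of any member. In turn, the type of
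a class $c$ determines whether $c\subseteq P_i$, the types of $c\cdot H$ and
$c\cdot V$, and which elements of $M$ lie in $c$.

Let $Q_i$ be the automaton obtained from $M_i/E_i$ by adding the states
$(t,\theta)$, where $t\in T$ and $\theta$ is the type of a class $c$ of
$i$-free elements. Such a state is in $P$ iff $c\subseteq P_i$. If $c\cdot S$
meets $M$, then $(t,\theta)\cdot S$ is the corresponding class of $M_i$.
Otherwise it is $(t,\theta')$, where $\theta'$ is the type of $c\cdot S$.

Define $\pi_i:N_i\to Q_i$ as follows. If $u$ is not $i$-free, then $p_u$
contains $xE_im$ for some $m\in M_i$, and we put $\pi_iu=m/E_i$. If $u$ is
$i$-free, we put $\pi_iu=(\ttop_i(u),\theta)$, where $\theta$ is the type of
the class of a realization of $p_u$.

\begin{lem}
$(N_i,\pi_i)$ is a template.
\end{lem}

\begin{proof}
The map $\pi_i$ respects $P$. Suppose $S_i(u,v)$, and realize $p_{uv}$ by
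$(a,b)$ in $\fC$. Then $b/E_i=(a/E_i)\cdot S$. If $v$ is not $i$-free, this
says that $\pi_iv=\pi_iu\cdot S$. If $v$ is $i$-free, then so is $u$, and by
\eqref{eq:default} the two nodes are equal or adjacent in $T$. They have the
same top, so again $\pi_iv=\pi_iu\cdot S$. Thus $\pi_i$ is a morphism. By
Lemma~\ref{lem:sep}(2), every label that is not old is sharp in $N_i$. Now
apply Lemma~\ref{lem:sep}(1).
\end{proof}

The next lemma is the main step towards Compactness. It turns a fit in $N$
into information about the seed.

\begin{lem}\label{lem:main}
Let $i\in I$ and $j\in J$, and suppose $N_j$ fits $(N_i,\pi_i)$. Then $M_j$ is
a finite variant of $(M_i,E_i)$, and the morphism in (V1) can be taken
first-order definable in the seed, with parameters.
\end{lem}

\begin{proof}
Write $E$, $\pi$ and ``free'' for $E_i$, $\pi_i$ and ``$i$-free''. Let
$\pi':N_j\to Q_i$ witness the fit. Call a state \emph{regular} if it has the
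form $(t,\theta)$ and is not exceptional. Condition (S1) holds because
$j\in J$.

\smallskip\noindent\textbf{Claim 1.} \emph{If $q$ is regular, then
$\pi^{-1}(q)=\pi'^{-1}(q)$, and each point of this set has the same
$S$-predecessors in $N_i$ and $N_j$.}

Both ends of an $S_i$-edge into $\pi^{-1}(q)$ are free. By (F1), each such edge
corresponds to an $S_j$-edge into $\pi'^{-1}(q)$ whose ends have the same
marks, and conversely. By Lemma~\ref{lem:sep}(2), corresponding edges are the
same pair of points. Since every point has a predecessor, the claim follows.

\smallskip
Consider the $FO^2$-formula
\begin{align*}
\alpha(x)={}& D_j(x)\wedge\bigwedge_S\forall y\big(S_i(y,x)\leftrightarrow
S_j(y,x)\big)\\
&\wedge\ \forall y\big(H_i(y,x)\to\forall x(H_j(y,x)\to H_i(y,x))\big).
\end{align*}

\noindent\textbf{Claim 2.} \emph{There is a finite $F\subseteq M_i/E$ such that
$\fC\models\forall x(G(x)\to\alpha(x))$, where $G(x)$ is the formula over $M$
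saying that $D_i(x)$ and $x/E\notin F$.}

First, $\alpha$ is true of every $s\in N_i$ with $\pi s$ regular. The first
line of $\alpha$ is given by Claim~1. For the second, suppose $H_i(u,s)$ and
$H_j(u,v)$. Then $H_j(u,s)$, so $\pi'v=\pi's=\pi s$ is regular, and Claim~1
gives $H_i(u,v)$.

If a free element of $\fC$ satisfied $\neg\alpha$, then by (R1) infinitely many
free roots would do so. These have distinct tops, hence distinct states, and
one of those states would be regular. So the set
$\{D_i(x),\neg\alpha(x)\}\cup\{\neg\,xEm\mid m\in M_i\}$ is not realized in
$\fC$. By saturation some finite subset is not realized, which proves the
claim.

\smallskip
It follows that $\alpha$ holds at every point of $N$ at which $G$ holds. Note
also that $G$ holds at every free point.

\smallskip\noindent\textbf{Claim 3.} \emph{Each $s\in N_j$ has a free
$H_j$-predecessor $u$ with $\pi'u=\pi u$. If $G$ holds at $s$, then
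$\pi's=\pi s$.}

By Lemma~\ref{lem:sep}(1), $s$ has an $H_j$-predecessor $u$ whose $j$-label is
neither old nor the label of an exceptional state. Since $\pi'$ preserves
labels, $\pi'u$ is regular. By Claim~1, $u$ is free and $\pi u=\pi'u$. If $G$
holds at $s$, then $H_i(u,s)$ by $\alpha$, so
$\pi's=\pi'u\cdot H=\pi u\cdot H=\pi s$.

\smallskip\noindent\textbf{Proof of (V1).}
Let $a\in M_j$. By Claim~3, the formula $\exists y(G(y)\wedge H_j(y,a))$ is
true in $\fC$, and hence in $M$. For any witness $b\in M$, Claim~3 gives
$\pi'a=\pi'b\cdot H=(b/E)\cdot H$. So the restriction $\mu$ of $\pi'$ to $M_j$
is a morphism into $M_i/E$, and this equation defines it in the seed.

Let $c\notin F$ be a class of $M_i$. Its points satisfy $G$ and $\alpha$. They
therefore lie in $\mu^{-1}(c)$, by Claim~3, and have the same predecessors in
$M_i$ and $M_j$. Conversely, suppose $\mu a=c$. Take a witness $b$ as above and
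an $H_i$-successor $e$ of $b$ in $M$. Then $e\in c$, so $\alpha(e)$ is true.
Its last conjunct gives $H_i(b,a)$, and hence $a\in c$.

\smallskip\noindent\textbf{Proof of (V2).}
Let $a\in M_j$, and take $s\in N_i$ from (F2). By Lemma~\ref{lem:sep}(2), there
is a finite set of states such that
\begin{equation}\label{eq:row}
\text{if $u$ is free, $H_i(u,s)$, and $\pi u$ is outside this set, then
$H_j(u,a)$ and $\pi'u=\pi u$.}
\end{equation}
Such a $u$ exists by Lemma~\ref{lem:sep}(1). Therefore
$\pi s=\pi'a=\mu a\in M_i/E$, so $s$ is not free. Let $a'=s$ if $s\in M$, and
$a'=a_s$ if $s\in T$. Put
\[
\psi(x,y)=H_i(x,y)\wedge\neg H_j(x,a).
\]
This is a formula over $M$. Suppose the solutions of $\psi(x,a')$ in $\fC$ meet
infinitely many classes. By saturation one of them is free, and so differs
from $a'$. Then $\psi$ holds at $(u,s)$ for infinitely many free nodes $u$:
these are roots given by (R1) if $s\in M$, and children of $s$ given by (C1) if
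$s\in T$. Since $s$ is not free, each such $u$ is its own top. Their states are
thus distinct, contradicting \eqref{eq:row}.

So, for some $n$, there is $a'\in\fC_i$ for which the solutions of $\psi(x,a')$
meet at most $n$ classes. This is a first-order statement about $a$, and hence
it is true in $M$.
\end{proof}

\subsection{A compact extension of the two-variable fragment}

Up to isomorphism there are at most $2^\kappa$ seeds. List representatives as
$(M^\xi)_{\xi<\nu}$, where $\nu\leq2^\kappa$, with associated sets
$I^\xi\subseteq J^\xi$. Define $N^\xi=N(M^\xi,\cZ^\xi)$ by recursion, where
$\cZ^\xi$ consists of all marks occurring in some $N^\eta_j$ with $\eta<\xi$
and $j\in J^\eta$. This is legitimate because
$|\cZ^\xi|\leq\kappa\cdot|\xi|<2^\kappa$.

Let $\Phi$ be the class of shift models that fit one of the templates
$(N^\xi_i,\pi^\xi_i)$, for $\xi<\nu$ and $i\in I^\xi$.

\begin{lem}\label{lem:diag}
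If $N^\xi_j\in\Phi$, then $j\in J^\xi$ and $N^\xi_j$ fits
$(N^\xi_i,\pi^\xi_i)$ for some $i\in I^\xi$.
\end{lem}

\begin{proof}
We have $j\in J^\xi$ because $N^\xi_j$ is a shift model. Suppose it fits
$(N^\eta_i,\pi^\eta_i)$ with $\eta\neq\xi$. Of these two shift models, consider
the one constructed later. By (R2) and Lemma~\ref{lem:sep}(3), it has points
with infinitely many different labels whose marks do not occur in the other.
This contradicts \eqref{eq:marks}.
\end{proof}

For each instance $i$ introduce a sentence $\phi_i$, with
\[
K\models\phi_i\quad\text{iff}\quad K_i\in\Phi.
\]
Let $\cL$ consist of the Boolean combinations of $FO^2$-sentences and sentences
$\phi_i$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
To rename or relativise $\phi_i$, we rename or relativise the formulas in $i$,
and in the second case conjoin the predicate to $D_i$. So $\cL$ is an abstract
logic.

(1) A $2$-pebble potential isomorphism between $K$ and $K'$ preserves
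$FO^2$-formulas. Its one-element maps therefore give a two-way bisimulation
between $K_i$ and $K'_i$, for every $i$. Now apply Lemma~\ref{lem:inv}.

(2) Let $\Sigma\subseteq\cL$ be finitely satisfiable. For each finite
$\Delta\subseteq\Sigma$ choose a model $K^\Delta$ of $\Delta$. Expand it by a
relation $E_i$ for each instance $i$. If $K^\Delta\models\phi_i$, let $E_i$ be
the kernel of a morphism witnessing that $K^\Delta_i\in\Phi$. Otherwise let it
be empty. Take an ultrafilter on the set of these $\Delta$ such that each
member of $\Sigma$ belongs to almost all $\Delta$, and put
\[
I=\{i\mid K^\Delta\models\phi_i\text{ for almost all }\Delta\}.
\]
Let $\Theta$ be the complete first-order theory, in the vocabulary
$\tau\cup\{E_i\mid i\in I\}$, of the sentences true in almost all $K^\Delta$.
For $i\in I$, it says that $i$ defines a shift model with congruence $E_i$.

For $i\in I$, any instance $j$ and $n<\omega$, let $\gamma_{ijn}(x)$ be the
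first-order formula saying that, for some $x'\in D_i$, the set
$\{y\mid H_i(y,x')\wedge\neg H_j(y,x)\}$ meets at most $n$ classes of $E_i$. Put
\[
\Gamma_{ij}(x)=\{D_j(x)\}\cup\{\neg\gamma_{ijn}(x)\mid n<\omega\}.
\]
There are at most $\kappa$ of these sets. So $\Theta$ has a model $M$ of size
at most $\kappa$ that realizes each $\Gamma_{ij}$ consistent with $\Theta$.
This model is a seed, and we may assume that $M=M^\xi$ and $I=I^\xi$. Let
$N=N^\xi$. We claim that, for every instance $j$,
\begin{equation}\label{eq:los}
N\models\phi_j\quad\text{iff}\quad j\in I.
\end{equation}

If $j\in I$, then $N_j$ fits its own template. Conversely, suppose
$N\models\phi_j$. By Lemmas~\ref{lem:diag} and~\ref{lem:main}, $M_j$ is a finite
variant of $(M_i,E_i)$ for some $i\in I$, with a definable morphism. By (V2),
$M$ omits $\Gamma_{ij}$. By the choice of $M$, this set is inconsistent with
$\Theta$. Hence $\Theta$ contains $\forall x(D_j(x)\to\gamma_{ijn}(x))$ for a
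single $n$, and this sentence implies (V2). With the defining formula of $\mu$
and the size of $F$ fixed, (V1) is also a first-order sentence, once the
parameters are existentially quantified. So is (S1). Consequently, for almost
all $\Delta$, we have $K^\Delta\models\phi_i$ and $K^\Delta_j$ is a finite
variant of $(K^\Delta_i,E_i)$. For these $\Delta$, Lemma~\ref{lem:variant}
gives $K^\Delta\models\phi_j$. Thus $j\in I$, proving \eqref{eq:los}.

By \eqref{eq:los} and Lemma~\ref{lem:truth}, each $\phi_j$ and each
$FO^2$-sentence is true in $N$ iff it is true in almost all $K^\Delta$. The
same then holds for their Boolean combinations. So $N\models\Sigma$, and
$|N|\leq\kappa$.

(3) Regard $P,H,V$ as symbols of $\tau$, and let $i=(x=x,\,Px,\,Hxy,\,Vxy)$. A
countable elementary substructure of the shift model $X$ yields a seed with
$I=\{i\}$ and equality as the congruence. So $\phi_i$ has a model. It has no
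finite model, because shift models are infinite. By (1) and
Fact~\ref{fact:fo2}, it is not equivalent to a first-order sentence.
\end{proof}

\subsection{Application: the exact threshold}

\begin{cor}\label{cor:threshold}
For every infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\kappa\geq\cont$.
\item[(2)] Over $\tau^2_\kappa$, every compact abstract logic that extends
$FO^2$ and is invariant for $2$-pebble potential isomorphisms is no more
expressive than $FO^2$.
\item[(3)] Over $\tau^2_\kappa$, every compact abstract logic that extends $GF$
and is invariant for guarded bisimulations is no more expressive than $GF$.
\end{enumerate}
In particular, for $\kappa=\aleph_1$ both (2) and (3) are equivalent to the
Continuum Hypothesis.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:large}, (1) implies (2) and (3). Suppose $\kappa<\cont$.
Then (2) fails by Theorem~\ref{thm:small}. For (3), consider the instances $i$
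in which $D_i$ is a possibly empty conjunction of unary atoms and the other
three formulas are given by relation symbols. The Boolean combinations of
these $\phi_i$ and of guarded sentences form an abstract logic. Over a binary
vocabulary every guarded sentence can be written with two variables, so this
logic is contained in $\cL$ and is compact. Singletons and edges are guarded
sets, so a guarded bisimulation between $K$ and $K'$ induces a two-way
bisimulation between $K_i$ and $K'_i$. The logic is therefore invariant by
Lemma~\ref{lem:inv}. It contains the non-first-order sentence from the proof
of Theorem~\ref{thm:small}(3).
\end{proof}

\section{Discussion}

We close with two comments and the questions they leave open.

\subsection{Local and global quantification}
The Lindstr\"om theorem of \cite{BCV} for the binary guarded fragment holds
over a countable vocabulary, but concerns a local language, in which every
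quantifier moves to a neighbour of a given point.
Corollary~\ref{cor:threshold} shows that in that setting the theorem does not
survive the addition of global quantification. Our lower bound is proved only
for binary vocabularies, and it uses predecessors as well as successors.

\begin{qu}
Is the bound $\cont$ in Theorem~\ref{thm:large} also optimal for
$ML[\forall]$, for $GF$ with $r\geq3$, and for $FO^k$ with $3\leq k\leq r$?
\end{qu}

\subsection{The place of first-order logic among the extensions of $FO^2$}
Over $\tau^2_{\aleph_0}$, first-order logic is the greatest compact extension
of $FO^3$ with the L\"owenheim-Skolem property \cite{BCV}. By
Theorem~\ref{thm:small}, $FO^2$ has no greatest such extension, since one
containing both $FO$ and $\cL$ would contradict that result. Our logic $\cL$
is obtained by transfinite recursion, however, and is tied to the size of its
vocabulary. Theorem~\ref{thm:large} shows that the second feature cannot be
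avoided as long as we insist on $2$-pebble invariance.

\begin{qu}
Is there an extension of $FO^2$ that is compact over binary vocabularies of
every size, has the L\"owenheim-Skolem property for countable sets of
sentences, and is not contained in $FO$?
\end{qu}

\end{document}
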